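\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\title[Maps to algebraically hyperbolic varieties]{Maps to algebraically hyperbolic varieties: effectivity, uniformity, purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

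\begin{abstract}
Javanpeykar and Kamenova proved that only finitely many morphisms from a connected projective variety $Y$ to an algebraically hyperbolic projective variety $X$ carry a given non-empty closed subset $B$ onto a given closed subset $A$. We show that their number is at most $c^{\gamma}$. Here $c$ is an explicit constant depending only on $X$, and $\gamma$ is the genus of a curve joining two general points of $Y$, summed over the irreducible components. In particular, the bound does not depend on $A$ or $B$. Exponential growth is attained by reducible stable curves. We deduce the theorem from a bound for maps of bounded degree which involves no genus, and which holds precisely when $X$ is groupless. Finally, we prove a uniform finiteness theorem for pure quasi-projective targets, and show that purity cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to count morphisms to algebraically hyperbolic varieties. We work over an algebraically closed field $k$ of characteristic zero, and use the following equivalent form of Demailly's definition \cite{Dem}.

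\begin{definition}\label{def:hyp}
A projective variety $X\subset\PP^r$ is \emph{algebraically hyperbolic}, with constant $\alpha\in\mathbb{Z}_{\geq1}$, if $\deg f^*\OO(1)\leq\alpha g$ whenever $f$ is a morphism to $X$ from a smooth connected projective curve of genus $g$.
\end{definition}

Over $\mathbb{C}$, Demailly's conjecture predicts that these are exactly the Kobayashi hyperbolic projective varieties. The latter satisfy finiteness theorems of Urata \cite{Ura} and Noguchi \cite{Nog}; see \cite[Corollary~6.6.8]{Kob}. The algebraic counterpart is \cite[Theorem~1.8]{JK}.

\begin{theorem}[Javanpeykar--Kamenova]\label{thm:JK}
Let $X$ be an algebraically hyperbolic projective variety and $Y$ a connected projective variety. For non-empty closed subsets $B\subset Y$ and $A\subset X$, only finitely many morphisms $f\colon Y\to X$ satisfy $f(B)=A$.
\end{theorem}

This covers pointed maps, surjective maps and automorphisms. The source must be connected and reduced, as one sees from two points and from $\operatorname{Spec}k[\epsilon]/(\epsilon^2)$. The proof in \cite{JK} gives no bound, and passes through the set of surjections $B\to A$, whose size is unbounded as $A$ and $B$ vary.

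\subsection{Counting maps to algebraically hyperbolic varieties}
We measure the source by a birational invariant of its components.

\begin{definition}
A \emph{connecting family} on an integral projective variety $Y$ consists of a smooth projective family of connected curves $\cC\to U$ over an integral variety, and a morphism $u\colon\cC\to Y$ such that $\cC\times_U\cC\to Y\times Y$ is dominant. We let $\gamma(Y)$ be the least positive integer which is the genus of a connecting family. If $Y$ has irreducible components $Y_1,\dots,Y_s$, we put $\gamma(Y)=\sum\gamma(Y_i)$.
\end{definition}

Linear sections of a desingularization provide connecting families. For a smooth connected curve of positive genus, $\gamma$ is the genus.

In the results on projective targets, $X\subset\PP^r$ has dimension $n\geq1$ and is cut out set-theoretically by forms of degree at most $\delta$, where $\delta\geq2$. Our main result is the following.

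\begin{theorem}\label{thm:main}
Let $X$ be algebraically hyperbolic with constant $\alpha$. Let $Y$ be a connected projective variety, and put $\gamma=\gamma(Y)$. Then, for all non-empty closed subsets $B\subset Y$ and $A\subset X$,
\[
\#\{f\colon Y\to X\mid f(B)=A\}\ \leq\ (\alpha\gamma)^{(n+1)^{n+2}}\,\delta^{64r^3\alpha\gamma}.
\]
In particular, this number is at most $c^{\gamma}$, where $c$ depends only on $r$, $\delta$ and $\alpha$.
\end{theorem}

The bound does not involve $\dim Y$, nor the dimensions, degrees or numbers of components of $A$ and $B$. In this generality it has the right order of growth for every target.

\begin{proposition}\label{prop:sharp}
For every $X$ as in Theorem \ref{thm:main}, there are a constant $c_0>1$ and pointed reducible stable curves $(Y,y)$, with $\gamma(Y)$ arbitrarily large, admitting at least $c_0^{\gamma(Y)}$ morphisms to $X$ with the same value at $y$.
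\end{proposition}

We do not know whether exponential growth can occur with $Y$ irreducible; see Section \ref{sec:questions}. For canonically polarized sources we obtain a bound which is simply exponential in the volume.

\begin{corollary}\label{cor:canonical}
Let $X$ be an algebraically hyperbolic projective variety and let $m\geq1$. There is a constant $c=c(X,m)$ such that, if $Y$ is a smooth connected projective $m$-fold with $K_Y$ ample, the number in Theorem \ref{thm:main} is at most $c^{K_Y^m}$. In particular, there are at most $c^{K_Y^m}$ surjective morphisms $Y\to X$.
\end{corollary}

\subsection{Weaker hypotheses on the target}
A projective variety is \emph{groupless} if it receives no non-constant morphism from an abelian variety \cite[Lemma~2.7]{JK}. Given a connecting family on $Y$, the \emph{degree} of $f\colon Y\to X$ is the degree of $u^*f^*\OO(1)$ on a fibre of $\cC\to U$. We deduce Theorem \ref{thm:main} from the next result, in which no genus appears.

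\begin{theorem}\label{thm:groupless}
Let $X$ be groupless. Let $Y$ be a connected projective variety, with a connecting family on each irreducible component $Y_i$. Let $d_i\geq1$ be integers and put $d=\sum d_i$. For all non-empty closed subsets $B\subset Y$ and $A\subset X$, at most
\[
d^{(n+1)^{n+2}}\,\delta^{64r^3d}
\]
morphisms $f\colon Y\to X$ satisfy $f(B)=A$ and $\deg (f|_{Y_i})\leq d_i$ for all $i$.

Conversely, if $X$ is not groupless, then some set of this form is infinite.
\end{theorem}

The $1$-bounded varieties of \cite{JK} are groupless, and the degrees of maps to them from a given $Y$ are bounded. Hence the finite sets in \cite[Theorem~1.12]{JK} also have cardinality bounded independently of $A$ and $B$.

We also bound the moduli space of maps itself. Let $Y$ be smooth, connected and projective, and suppose that $X$ has no rational curves. Then $\ev_y^*\OO(1)$ is ample on each irreducible component of $\Hom(Y,X)$, where $\ev_y(f)=f(y)$. Write $\Hom_{\leq d}(Y,X)$ for the open and closed part parametrizing maps of degree at most $d$.

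\begin{theorem}\label{thm:hom}
Suppose that $X$ has no rational curves. Let $Y$ be a smooth connected projective variety with a connecting family, and let $d\geq1$. Then the degrees of the reduced irreducible components of $\Hom_{\leq d}(Y,X)$, with respect to $\ev_y^*\OO(1)$, have sum at most $\delta^{64r^3d}$.
\end{theorem}

\subsection{From projective varieties to pure varieties}
Let $X\subset\PP^r$ be quasi-projective. As in the logarithmic theory of \cite{Chen}, we call $X$ algebraically hyperbolic if, for some $\alpha$, every morphism to $X$ from a smooth curve of genus $g$ with $s$ punctures has degree at most $\alpha\max(0,2g-2+s)$.

Following \cite[Definition~3.1]{JK}, we call $X$ \emph{pure} if morphisms to $X$ from smooth varieties extend across closed subsets of codimension at least two. Affine varieties are pure, and so are algebraically hyperbolic projective varieties.

\begin{theorem}\label{thm:pure}
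Let $X$ be a pure, algebraically hyperbolic, quasi-projective variety, and let $Y$ be an integral quasi-projective variety. There is an integer $N$ such that, for all non-empty closed subsets $B\subset Y$ and $A\subset X$, at most $N$ morphisms $f\colon Y\to X$ satisfy $\overline{f(B)}=A$.
\end{theorem}

Here we obtain no formula for $N$. Without purity even finiteness fails, already for pointed maps to a smooth surface (Example \ref{ex:impure}).

\subsection{Earlier work}
Finiteness theorems related to Theorem \ref{thm:JK} were proved for pseudo-hyperbolic varieties in \cite{JX}, and for intermediate notions of hyperbolicity in \cite{EJR}.

The effective results we know of concern more special targets. For curves there are the bounds of Howard--Sommese \cite{HS} and Kani \cite{Kani}, and their refinements. Heier \cite{Hei} used Chow varieties to bound the number of surjections between canonically polarized manifolds. For a hyperbolic subvariety of an abelian variety, the uniform Mordell--Lang theorem \cite{GGK} bounds the number of pointed maps from a curve exponentially in the genus. We know of no earlier explicit bound for arbitrary algebraically hyperbolic targets, and of no earlier bound independent of $A$ and $B$.

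The closest predecessor of Theorem \ref{thm:pure} is \cite[Theorem~D]{JLSZ}, which gives the finiteness of pointed maps to complex varieties that are both bounded and Kobayashi hyperbolic.

\subsection{Outline of paper}
Section \ref{sec:prelim} recalls rigidity theorems and B\'ezout's inequality. In Section \ref{sec:curves} we bound the moduli space of maps from a curve, by writing all these maps with sections of one line bundle. Sections \ref{sec:families} and \ref{sec:higher} extend the bound to sources of any dimension. In Section \ref{sec:image} we show that the condition $f(B)=A$ costs only a factor polynomial in the degree. Section \ref{sec:pure} treats non-proper targets. The results above are proved in Section \ref{sec:proofs}, and Section \ref{sec:questions} records what remains open.

\begin{con}
Varieties are reduced, separated and of finite type, but may be reducible. Closed subsets, including components of Hom-schemes, carry their reduced structure. Our hypotheses persist under extensions of algebraically closed fields, by spreading out and specialization; see \cite[Lemma~2.3, Remark~3.3 and the proof of Theorem~7.1]{JK}. We therefore assume that $k$ is uncountable.
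\end{con}

\section{Rigidity and degrees}\label{sec:prelim}

An algebraically hyperbolic projective variety is groupless \cite[Corollary~4.5]{JK}, and a groupless one has no rational curves. These properties pass to closed subvarieties. We use the following known facts; see \cite[Lemma~3.5, Corollary~3.11 and Theorem~2.9]{JK}. The third rests on a theorem of Hwang--Kebekus--Peternell \cite{HKP}.

\begin{theorem}\label{thm:known}
Let $X$ be a projective variety with no rational curves.
\begin{enumerate}
\item Every rational map from a smooth variety to $X$ is a morphism.
\item Let $Y$ be smooth, connected and projective. Each of the countably many irreducible components of $\Hom(Y,X)$ is projective, and every $\ev_y$ is finite on it.
\item If $X$ is groupless and $Y$ is normal, integral and projective, then every surjective morphism is an isolated point of $\Hom(Y,X)$.
\end{enumerate}
\end{theorem}

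In (2), the numerical class of $\ev_y^*\OO(1)$ is independent of $y$, since $Y$ is connected. We denote this ample class by $\Lambda$.

Let $P$ be a projective variety with an ample class $\lambda$. The \emph{degree} of a closed subset $Z\subset P$ is the sum of the integers $\lambda^{\dim Z_i}\cdot Z_i$ over all its irreducible components $Z_i$, of whatever dimension. We use $\Lambda$ on Hom-schemes, and the sum of the classes of the factors on products. The next lemma collects standard forms of B\'ezout's inequality (cf.\ \cite{Heintz}).

\begin{lemma}\label{lem:bezout}
The following statements hold over any algebraically closed field.
\begin{enumerate}
\item Let $D\geq1$. If $Z\subset P$ is the common zero set of a family of sections of line bundles $N$ with $D\lambda-N$ nef, then $\deg Z\leq D^{\dim P}\deg P$.
\item A closed subset of a projective space of degree at most $D$ is cut out by forms of degree at most $D$.
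\item Let $\pi\colon P'\to P$ be a morphism with $P'$ integral and projective. Let $\lambda'$ be the pull-back to $P'$ of an ample class under a birational morphism. If $\lambda'-\pi^*\lambda$ is nef, then $\deg\pi(P')\leq(\lambda')^{\dim P'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $P$ is integral of positive dimension and that $Z\neq P$. Some section in the family is non-zero. The components of its zero set have dimension $\dim P-1$ and total degree at most $D\deg P$. Apply induction to these components.

For irreducible sets, (2) is \cite[Proposition~3]{Heintz}. In general, take products of forms.

For (3), put $a=\dim P'$ and $b=\dim\pi(P')$. Then $(\lambda')^a\geq(\pi^*\lambda)^b(\lambda')^{a-b}$. The right side is $\deg\pi(P')$ times the $\lambda'$-degree of a general fibre, which is a positive integer.
\end{proof}

We apply (2) to $\PP^r\times\PP^r$ through the Segre embedding.

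\section{Maps from curves}\label{sec:curves}

In Sections \ref{sec:curves}--\ref{sec:image}, $X\subset\PP^r$ is projective and has no rational curves. For $d\geq1$ we put
\[
\Delta=\Delta(d)=\delta^{(r+1)(d+1)},\qquad\text{so that}\quad\Delta\geq4^{r+1}.
\]
We represent maps by tuples of sections with common zeros, as in the theory of quasi-maps. Allowing common zeros lets us fix the line bundle, and this removes the genus from the estimate.

\begin{proposition}\label{prop:curves}
For every smooth connected projective curve $C$, we have
\[
\deg\Hom_{\leq d}(C,X)\leq\Delta.
\]
\end{proposition}

\begin{proof}
Let $g$ be the genus of $C$, and let $M$ be a general line bundle of degree $d+g$. Then $h^1(M)=0$ and $h^0(M)=d+1$. Consider the projective space of non-zero tuples $w=(w_0,\dots,w_r)$ in $H^0(M)^{r+1}$, up to scalars. Let $Q$ be the set of tuples satisfying the equations of $X$ identically on $C$. It is cut out by forms of degree at most $\delta$, so $\deg Q\leq\Delta$.

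Every $w\in Q$ defines a morphism $f_w\colon C\to X$. Every $f$ of degree at most $d$ arises in this way. Indeed, $M\otimes f^*\OO(-1)$ has degree at least $g$, and so has a non-zero section $\sigma$; take $w_i=\sigma\cdot f^*x_i$.

Let $Q'$ be an irreducible component of $Q$, with desingularization $\widetilde Q$. By Theorem \ref{thm:known}(1), the rational map $(c,w)\mapsto w(c)$ is a morphism $C\times\widetilde Q\to X$. Thus $w\mapsto f_w$ is a morphism $q\colon\widetilde Q\to\Hom(C,X)$.

Given an integral curve $\Gamma\subset\widetilde Q$, choose $c\in C$ with $w(c)\neq0$ for some $w\in\Gamma$. On a dense open subset of $\Gamma$, the map $\ev_c\circ q$ is given by the sections $w_i(c)$ of $\OO(1)$. Hence $q^*\Lambda\cdot\Gamma\leq\OO(1)\cdot\Gamma$. So $\OO(1)-q^*\Lambda$ is nef, and Lemma \ref{lem:bezout}(3) gives $\deg q(\widetilde Q)\leq\deg Q'$.

The finitely many irreducible closed sets $q(\widetilde Q)$ cover $\Hom_{\leq d}(C,X)$. Each irreducible component of the latter is therefore one of them, and the result follows.
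\end{proof}

For example, any smooth connected projective curve has at most $4^{12\ell+3}$ non-constant morphisms of degree at most $\ell$ onto a given smooth plane quartic.

\section{Connecting families}\label{sec:families}

We need two properties of connecting families. The first is the classical argument bounding the degree of Fano varieties; see \cite[Chapter~V.2]{Kol}.

Given a connecting family on $Y$, there is a dense open subset $Y^\circ$ of the smooth locus of $Y$ such that, for $y\in Y^\circ$, the members through $y$ cover a dense subset of $Y$. This holds because the image of $\cC\times_U\cC$ contains a dense open subset of $Y\times Y$.

\begin{lemma}\label{lem:volume}
Let $Y$ be integral and projective of dimension $m\geq1$. If a nef line bundle $N$ has degree $d$ on the members of a connecting family, then $N^m\leq d^m$.
\end{lemma}

\begin{proof}
Fix $y\in Y^\circ$ and suppose that $N^m>d^m$. For large $t$ we have $h^0(N^{\otimes t})>\binom{td+m}{m}$, so a non-zero section of $N^{\otimes t}$ vanishes to order greater than $td$ at $y$. It vanishes on every member through $y$, and hence on $Y$. This is a contradiction.
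\end{proof}

Let $F$ be an algebraic closure of $k(U)$, and let $C$ over $F$ be the geometric generic fibre of $\cC\to U$. The morphism $u$ embeds $k(Y)$ in $F(C)$. We call the family \emph{primitive} if $k(Y)$ is algebraically closed in $F(C)$.

\begin{lemma}\label{lem:primitive}
Given a connecting family on $Y$, there is a generically finite surjection $Y'\to Y$, with $Y'$ smooth, connected and projective, such that the family lifts to a primitive connecting family on $Y'$ after a dominant generically finite base change.
\end{lemma}

\begin{proof}
We may assume that $m=\dim Y\geq1$. Let $K'\subset F(C)$ be a finite extension of $k(Y)$, and let $\nu\colon Y'\to Y$ be a smooth projective model of it. After a dominant generically finite base change of $U$, the morphism $u$ lifts to a morphism $\cC\to Y'$. The image of $\cC\times_U\cC$ in $Y'\times Y'$ has dimension $2m$, so the lifted family is connecting.

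Let $N$ be ample on $Y$, of degree $d$ on the members. By Lemma \ref{lem:volume},
\[
[K':k(Y)]\cdot N^m=(\nu^*N)^m\leq d^m.
\]
Thus the algebraic closure of $k(Y)$ in $F(C)$ is finite over $k(Y)$. Take it for $K'$.
\end{proof}

\section{Relating maps from curves and maps from varieties}\label{sec:higher}

A map from a curve in $Y$ may have deformations which do not extend to $Y$, so Proposition \ref{prop:curves} does not directly bound the components of $\Hom(Y,X)$. Instead, we find equations of bounded degree for the set of pairs $(f(y_1),f(y_2))$.

\begin{proposition}\label{prop:higher}
Let $Y$ be a smooth connected projective variety with a primitive connecting family. Then $\cH=\Hom_{\leq d}(Y,X)$ has finitely many irreducible components, and $\deg\cH\leq\Delta^{15r^2}$.
\end{proposition}

\begin{proof}
Put $K=k(Y)$. By Theorem \ref{thm:known}(1), the morphisms $Y\to X$ are the elements of $X(K)$.

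\emph{Step 1: two base points.} Let $y\in Y^\circ$. Choose a component of $u^{-1}(y)$ whose curves dominate $Y$, and pass to its geometric generic point. We obtain a pointed curve $(C_y,c_y)$ over an algebraically closed field $F_y\supset k$, and a dominant morphism $u_y\colon C_y\to Y$ sending $c_y$ to $y$. The map $f\mapsto f\circ u_y$ is injective and preserves degrees. By Theorem \ref{thm:known}(2) for $C_y$, every fibre of $\ev_y\colon\cH(k)\to X(k)$ is therefore finite.

Let $H_1,\dots,H_\ell$ be distinct irreducible components of $\cH$. It suffices to bound $\sum\deg H_j$. Fix $y_1\in Y^\circ$. Choose $f_j\in H_j(k)$ lying on no other component, such that $\ev_{y_1}|_{H_j}$ is unramified at $f_j$. For each $j$, only finitely many $f\neq f_j$ in $\cH(k)$ agree with $f_j$ at $y_1$. Choose $y_2\in Y^\circ$ at which each of these differs from the corresponding $f_j$. Put
\[
\varepsilon=(\ev_{y_1},\ev_{y_2}),\qquad I=\varepsilon(\cH(k))\subset(\PP^r\times\PP^r)(k).
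\]
By construction, $\varepsilon^{-1}(\varepsilon(f_j))=\{f_j\}$.

\emph{Step 2: two correspondences.} For $i=1,2$, write $F_i,C_i,c_i,u_i$ for the data attached to $y_i$. Let $L_i$ be an algebraic closure of $F_i(C_i)$, so that $K\subset L_i$. Let $\eta_i\in C_i(L_i)$ be the generic point. Let $Z_i\subset(\PP^r\times\PP^r)_{L_i}$ be the image of $\Hom_{\leq d}(C_{i,L_i},X_{L_i})$ under
\[
\varphi\longmapsto(\varphi(c_i),\varphi(\eta_i)).
\]
The first projection of $Z_i$ has finite fibres. As $\OO(1,1)$ pulls back to $2\Lambda$, Proposition \ref{prop:curves} gives $\deg Z_i\leq D_1:=2^n\Delta$. Thus $Z_i$ is cut out by forms of bidegree $(t,t)$ with $t\leq D_1$.

Expand the coefficients of these forms in a $K$-basis of $L_i$. The resulting forms over $K$ have the same bidegrees. They define a closed set $Z_i'\subset(\PP^r\times\PP^r)_K$ which has the same $K$-points as $Z_i$, and whose base change lies in $Z_i$. We claim that, for $x\in\PP^r(k)$ and $f\in X(K)$,
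\begin{equation}\label{eq:Z}
(x,f)\in Z_i'(K)\quad\Longleftrightarrow\quad f\in\cH(k)\ \text{ and }\ f(y_i)=x.
\end{equation}
For the implication from right to left, take $\varphi=f\circ u_i$. Conversely, suppose that $\varphi(c_i)=x$ and $\varphi(\eta_i)=f$. The fibre of $\ev_{c_i}$ over $x$ in $\Hom_{\leq d}(C_i,X_{F_i})$ is finite over the algebraically closed field $F_i$, so $\varphi$ is defined over $F_i$. The $F_i$-morphisms $\varphi$ and $f\circ u_i$ agree at the generic point, and are therefore equal. This proves \eqref{eq:Z}.

\emph{Step 3: equations for $I$.} Let $C$ over $F$ be the geometric generic member of the family, and put $\Omega=F(C)\supset K$. We view a morphism $C\to X_F$ as a point of $X(\Omega)$. In
\[
P=\PP^r_F\times\PP^r_F\times\Hom_{\leq d}(C,X_F),
\]
let $G$ be the set of $F$-points $(x_1,x_2,\varphi)$ with $(x_i,\varphi)\in Z_i'(\Omega)$ for $i=1,2$.

Let $R$ be one of the forms defining $Z_i'$. Its coefficients are rational functions on $C$; write $R_c$ for its specialization at a point $c\in C(F)$ where they are regular. Then $R(x_i,\varphi)=0$ if and only if $R_c(x_i,\varphi(c))=0$ for all such $c$. Hence $G$ is closed, and Lemma \ref{lem:bezout}(1) applies with $D=D_1$. Since $\dim P\leq3r$ and $\deg P\leq3^{3r}\Delta$, we get
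\[
\deg G\leq(3D_1)^{3r}\Delta\leq\Delta^{6r+1}=:D_2.
\]
The projection $G'\subset\PP^r_F\times\PP^r_F$ of $G$ also has degree at most $D_2$.

The set of $k$-points of $G'$ is exactly $I$. It contains $I$ by \eqref{eq:Z}. Conversely, let $(x_1,x_2,\varphi)\in G$ with $x_1,x_2\in\PP^r(k)$. Then $\varphi$ is an $\Omega$-point of the fibre of $Z_1'$ over $x_1$, which is finite over $K$. As $K$ is algebraically closed in $\Omega$, we have $\varphi\in X(K)$. Now \eqref{eq:Z} gives $(x_1,x_2)\in I$.

Expanding the equations of $G'$ in a $k$-basis of $F$, we see that $I$ is closed and is cut out by forms of bidegree $(t,t)$ with $t\leq D_2$. Therefore
\[
\deg I\leq4^rD_2^{2r}\leq\Delta^{12r^2+2r+1}\leq\Delta^{15r^2}.
\]

\emph{Step 4: conclusion.} Since $k$ is uncountable, every irreducible component of $I$ equals $\varepsilon(H)$ for a component $H$ of $\cH$. If $\varepsilon(H_j)\subset\varepsilon(H)$, then $f_j\in H$, so $H=H_j$. Thus the $\varepsilon(H_j)$ are distinct components of $I$. The finite morphism $\varepsilon|_{H_j}$ has a fibre consisting of one reduced point, so it is birational onto its image. Hence $\deg H_j\leq\deg\varepsilon(H_j)$, and $\sum\deg H_j\leq\deg I$.
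\end{proof}

\section{Maps with a prescribed image}\label{sec:image}

We have no control over the degree of $A$. We therefore enclose $A$ in closed sets of controlled degree and decreasing dimension. The argument is in the spirit of the uniformity arguments of Bombieri--Zannier \cite{BZ}, with Theorem \ref{thm:known}(3) replacing the group structure.

Let $Y$ be a disjoint union of smooth connected projective varieties $Y_i$, each with a connecting family. Let $d_i\geq1$ and $d=\sum d_i$. Let $\cG\subset\prod\Hom_{\leq d_i}(Y_i,X)$ be a closed projective subvariety with the following property.
\begin{itemize}
\item[$(*)$] The maps $\ev_y\colon\cG\to X$, for $y\in Y$, are finite, and the bundles $\ev_y^*\OO(1)$ all have the same numerical class $\Lambda$.
\end{itemize}

\begin{proposition}\label{prop:image}
If $X$ is groupless, then, for all non-empty closed subsets $B\subset Y$ and $A\subset X$, the set $\Sigma=\{f\in\cG(k)\mid f(B)=A\}$ has at most $d^{(n+1)^{n+2}}\deg\cG$ elements.
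\end{proposition}

\begin{proof}
Put $D=d^{(n+1)^{n+1}}$. Let $H\subset\cG$ be an integral closed subvariety of positive dimension containing an element $f_0$ of $\Sigma$.

\emph{Claim.} There are a point $b\in B$ and a form of degree at most $D$ which vanishes on $A$ but not on $\ev_b(H)$.

Let $Y\to Y_0\to X$ be the Stein factorization of $f_0$, and let $\mu$ be the pull-back of $\OO(1)$ to $Y_0$. It is ample, and $\dim Y_0\leq n$. Each component of $Y_0$ inherits a connecting family, so Lemma \ref{lem:volume} gives $\deg_\mu Y_0\leq\sum d_i^n\leq d^n$. For $f\in H(k)$, the bundle $f^*\OO(1)$ is numerically equivalent to $f_0^*\OO(1)$. Hence $f$ contracts the fibres of $Y\to Y_0$, and induces a morphism $Y_0\to X$ pulling $\OO(1)$ back to the class $\mu$.

Suppose that the claim is false. Put $D_0=d^n$ and $D_{j+1}=(dD_j)^n$. Then $D_j=d^{\,n+n^2+\dots+n^{j+1}}\leq D$ for $j\leq n$. We construct closed sets $A_0,\dots,A_{n+1}$ with
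\[
A\subset A_j\subset X,\qquad\deg A_j\leq D_j,\qquad\dim A_j\leq n-j.
\]
For $j=n+1$ this contradicts $A\neq\emptyset$.

Take $A_0=f_0(Y)$. Given $A_j$ with $j\leq n$, put
\[
B_j=\bigcap_{f\in H(k)}f^{-1}(A_j),\qquad A_{j+1}=f_0(B_j)\subset A_j.
\]
The set $A_j$ is cut out by forms of degree at most $D_j$. As the claim fails, $\ev_b(H)\subset A_j$ for all $b\in B$. Thus $B\subset B_j$, and $A=f_0(B)\subset A_{j+1}$. By Lemma \ref{lem:bezout}(1), $B_j$ is the preimage of a closed subset of $Y_0$ of degree at most $D_j^nd^n$. Hence $\deg A_{j+1}\leq D_{j+1}$.

Suppose that $\dim A_{j+1}=\dim A_j$. Then $f_0$ maps an irreducible component $B'$ of $B_j$ onto an irreducible component $A'$ of $A_j$. The image of $B'\times H$ is irreducible, lies in $A_j$ and contains $A'$. So it equals $A'$. Let $B''$ be the normalization of $B'$. The induced morphism $H\to\Hom(B'',A')$ sends $f_0$ to a surjection, and is therefore constant by Theorem \ref{thm:known}(3). Then $\ev_y$ is constant on $H$ for $y\in B'$, contrary to $(*)$. Hence $\dim A_{j+1}<\dim A_j$. This completes the construction and proves the claim.

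By the claim, $\Sigma\cap H$ lies in a divisor on $H$ of degree at most $D\deg H$. Induction on the dimension gives $\#(\Sigma\cap H)\leq D^{\dim H}\deg H$ for every integral closed $H\subset\cG$. Since $\dim\cG\leq n$, we conclude that $\#\Sigma\leq D^n\deg\cG$.
\end{proof}

\section{Finiteness results for pure varieties}\label{sec:pure}

In this section $X$ is pure, quasi-projective and algebraically hyperbolic, with closure $\overline X\subset\PP^r$. Closed subvarieties of $X$ have the same properties, and every morphism $\mathbb{G}_m\to X$ is constant. We write $\overline C$ for the smooth completion of a smooth curve $C$. We begin with an algebraic analogue of Brody's rescaling argument.

\begin{lemma}\label{lem:bubble}
Let $C$ and $T$ be smooth connected curves and let $t\in T$. Let $\Phi\colon\overline C\times T\dashrightarrow\overline X$ restrict to a morphism $C\times(T\setminus\{t\})\to X$. If $\Phi$ is undefined at $(c,t)$, where $c\in\overline C$, then the total transform of $(c,t)$ is disjoint from $X$.
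\end{lemma}

\begin{proof}
The total transform is a connected curve. If it meets $X$, then some exceptional divisor $E$ over $(c,t)$ maps onto a curve meeting $X$. Let $z$ and $\pi$ be local parameters at $c$ and $t$. After extracting a root of $\pi$ and replacing $E$ by a divisor above it, we may assume that $\pi$ vanishes to order one along $E$. Then $E$ is obtained by successively blowing up points which lie on only one component of the fibre. So there is a smooth chart
\[
z=a_1\pi+\dots+a_{m-1}\pi^{m-1}+\pi^mw,\qquad m\geq1,
\]
in which $E$ is the affine line $\{\pi=0\}$ with coordinate $w$.

Remove the strict transform of $\{z=0\}$, which meets this line at most once. Near the rest of the line, $\Phi$ is a morphism to $X$ outside finitely many points. By purity it extends across these points. This gives a non-constant morphism $\mathbb{G}_m\to X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:param}
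Let $Y$ be a normal integral quasi-projective variety. There are a variety $P$ and a morphism $Y\times P\to X$ whose restrictions to the sets $Y\times\{p\}$ include every morphism $Y\to X$.
\end{lemma}

\begin{proof}
We may assume that $\dim Y\geq1$. Choose a normal projective compactification $\overline Y$ and a very ample bundle $\OO_{\overline Y}(1)$. For a given $f$, a general linear curve section avoids the indeterminacy locus of $f\colon\overline Y\dashrightarrow\overline X$. Its genus and number of punctures do not depend on $f$. Hence the pull-back under $f$ of a general hyperplane is a Weil divisor of degree at most some integer $a$ independent of $f$. By Lemma \ref{lem:bezout}(2), applied to its components, this divisor is bounded above by the divisor of a non-zero section of $\OO_{\overline Y}(a)$. So $f$ is given by a tuple in $H^0(\OO_{\overline Y}(a))^{r+1}$.

By generic flatness and Noetherian induction, the projective space of such tuples has a finite stratification over which the closures of the graphs form flat families. The condition that a member restrict to the graph of a morphism $Y\to X$ is constructible. Refine the stratification accordingly, and let $P$ be the disjoint union of the strata on which it holds.
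\end{proof}

\begin{proposition}\label{prop:purefinite}
Let $Y$ be an integral quasi-projective variety.
\begin{enumerate}
\item For $y\in Y$ and $x\in X$, only finitely many morphisms $Y\to X$ send $y$ to $x$.
\item There are only finitely many dominant morphisms $Y\to X$.
\item For non-empty closed $B\subset Y$ and $A\subset X$, only finitely many morphisms satisfy $\overline{f(B)}=A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $Y$ is normal. The conditions in (1) and (2) are constructible on the variety $P$ of Lemma \ref{lem:param}. So if either set is infinite, there are a smooth connected curve $T$ and a morphism $\Phi\colon Y\times T\to X$ such that the maps $\Phi(\cdot,t)$ belong to that set and are not all equal.

(1) Restrict $\Phi$ to the normalization $(C,c)$ of a curve through $y$ on which the family is non-constant. By the rigidity lemma, $\Phi\colon\overline C\times\overline T\dashrightarrow\overline X$ is undefined at some point $(c,t)$. The total transform of this point contains $x$, contradicting Lemma \ref{lem:bubble}.

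(2) Here $X$ is integral. After shrinking $Y$, the map $\Phi$ extends to a morphism $Y\times\overline T\to\overline X$. Shrinking $Y$ again and enlarging $T$, we may assume that $Y\times\{s\}$ maps into $\overline X\setminus X$ for every $s\in\overline T\setminus T$.

Suppose that there is such a point $s$. The morphism $Y\times T\to X\times T$ is dominant, so $\Phi^{-1}(x)$ dominates $T$ for general $x\in X$. Choose a smooth connected curve $S$ and a morphism $\tau\mapsto(y(\tau),t(\tau))$ from $S$ to $\Phi^{-1}(x)$ with $t$ non-constant. Choose $\tau_0\in\overline S$ with $t(\tau_0)=s$. The rational map $(t',\tau)\mapsto\Phi(y(\tau),t')$ on $\overline T\times\overline S$ sends the graph of $t$ to $x$, and sends $\{s\}\times S$ into $\overline X\setminus X$. It is therefore undefined at $(s,\tau_0)$, with $x$ in the total transform. This contradicts Lemma \ref{lem:bubble}.

Thus $T$ is projective. Let $H$ be an irreducible component of $\Hom(T,X)$ containing the maps $\Phi(y,\cdot)$. Its members have positive degree. Choose $t\in T$ such that $\ev_t\colon H\to X$ is dominant. By (1), $\ev_t$ is quasi-finite.

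We check that $\ev_t$ is proper. Take a morphism $S\setminus\{\tau\}\to H$, with $S$ a smooth curve, whose composition with $\ev_t$ extends to a morphism $S\to X$. By Lemma \ref{lem:bubble}, the associated map $T\times S\dashrightarrow\overline X$ is defined at $(t,\tau)$, with value in $X$. So it is a morphism to $X$ outside finitely many points, and hence everywhere by purity. This verifies the valuative criterion. Thus $\ev_t$ is finite and surjective.

Let $V\subset X$ be an integral projective subvariety of the largest possible dimension. Let $W$ be the normalization of a component of $\ev_t^{-1}(V)$ mapping onto $V$. The image of $W\times T$ in $X$ is integral and projective, and contains $V$. So it equals $V$. Since $V$ is groupless, Theorem \ref{thm:known}(3) shows that $T\to\Hom(W,V)$ is constant. Then $W$ parametrizes constant maps, a contradiction.

(3) Fix an irreducible component $A'$ of $A$. Each $f$ maps some component $B'$ of $B$ dominantly to $A'$. By (2), there are finitely many possibilities for $B'$ and $f|_{B'}$. Apply (1) at a point of $B'$.
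\end{proof}

The next example is modelled on the classical examples of Brody hyperbolic domains that are not Kobayashi hyperbolic; cf.\ \cite[Section~3.6]{Kob}.

\begin{example}\label{ex:impure}
Let $p(a,b)=ab(a-b)$. Remove from $\mathbb{A}^2$ the curves $p=1$ and $p=2$, and two non-zero points on each of the three lines in $p=0$. Call the resulting smooth surface $X'$.

We show that $X'$ is algebraically hyperbolic. Let $(a,b)\colon C\to X'$ be a morphism from a curve of genus $g$ with $s$ punctures, and put $\chi=\max(0,2g-2+s)$. By Riemann--Hurwitz, a morphism $C\to\PP^1$ omitting three values has degree at most $\chi$. This settles the case $p(a,b)\equiv0$. Otherwise $p(a,b)$ has degree at most $\chi$. The function $\rho=a/b$ omits $0,1,\infty$ away from the zeros of $p(a,b)$, so $\deg\rho\leq2\chi$. The identities $b^3=p/(\rho(\rho-1))$ and $a=\rho b$ now bound the degrees of $a$ and $b$ linearly in $\chi$.

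However, for each point $v$ of the curve $p=1$, the map $z\mapsto zv$ is a morphism $\{z\in\mathbb{A}^1\mid z^3\neq1,2\}\to X'$ sending $0$ to $(0,0)$. So there are infinitely many pointed maps from one curve to $X'$.
\end{example}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Projective targets}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $\nu\colon Y'\to Y$ be as in Lemma \ref{lem:primitive}. Composition with $\nu$ defines a morphism $\Hom_{\leq d}(Y,X)\to\Hom_{\leq d}(Y',X)$ which is injective on points and preserves $\Lambda$. By Theorem \ref{thm:known}(1), its image consists of the maps which are constant on the fibres of $\nu$. The conditions $\ev_y=\ev_{y'}$ are given by $2\times2$ minors, which are sections of bundles of class $2\Lambda$. By Proposition \ref{prop:higher} and Lemma \ref{lem:bezout}(1), the image has degree at most $2^n\Delta^{15r^2}$.

By injectivity and the uncountability of $k$, the components of $\Hom_{\leq d}(Y,X)$ map birationally onto distinct components of the image. We conclude with the inequality
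\begin{equation}\label{eq:const}
4^n\Delta(d)^{15r^2}\leq\Delta(d)^{16r^2}\leq\delta^{64r^3d}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groupless}]
Order the components $Y_1,\dots,Y_s$ so that each $Y_j$ with $j\geq2$ meets some $Y_{i(j)}$ with $i(j)<j$. Choose $Y_j'\to Y_j$ as in Lemma \ref{lem:primitive}, and put $\cH_j=\Hom_{\leq d_j}(Y_j',X)$. For $j\geq2$, choose $p_j\in Y_j'$ and $q_j\in Y'_{i(j)}$ over the same point of $Y$.

Put $\cG_1=\cH_1$, and let $\cG_j\subset\cG_{j-1}\times\cH_j$ be defined by $\ev_{q_j}=\ev_{p_j}$. Both projections of $\cG_j$ are finite, and by induction $\cG_j$ satisfies $(*)$. It is cut out by sections of the polarization of the product, and that polarization restricts to $2\Lambda$. Both factors have dimension at most $n$, so
\[
\deg\cG_j\leq\deg(\cG_{j-1}\times\cH_j)\leq4^n\deg\cG_{j-1}\cdot\deg\cH_j.
\]
Proposition \ref{prop:higher} and \eqref{eq:const} give $\deg\cG_s\leq\prod_j\delta^{64r^3d_j}=\delta^{64r^3d}$.

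Since $Y$ is reduced, the morphisms to be counted inject into $\cG_s(k)$. They map the preimage of $B$ in $\bigsqcup Y_j'$ onto $A$. The bound now follows from Proposition \ref{prop:image}.

For the converse, let $f$ be a non-constant morphism to $X$ from an abelian variety. Its compositions with translations give infinitely many morphisms with the same image and the same degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On each component $Y_i$, choose a connecting family of genus $\gamma(Y_i)$. Every morphism $Y_i\to X$ has degree at most $d_i=\alpha\gamma(Y_i)$. As $X$ is groupless, Theorem \ref{thm:groupless} applies with $d=\alpha\gamma$. Since $\alpha\gamma\leq2^{\alpha\gamma}$, we may take $c=2^{\alpha(r+1)^{r+2}}\delta^{64r^3\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose a non-constant morphism $\varphi\colon C\to X$ from a smooth connected projective curve of genus $g\geq2$, and a point $c\in C$. For $m\geq3$, attach $m$ copies of $(C,c)$ to distinct points of $\PP^1$, and mark a further point $y\in\PP^1$. The resulting stable curve has $\gamma=mg+1$. Map $\PP^1$ to $\varphi(c)$, and use either $\varphi$ or the constant map $\varphi(c)$ on each copy of $C$. This gives $2^m$ morphisms, so $c_0=2^{1/(g+1)}$ works.
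\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:canonical}]
By \cite{Dem93}, there is an integer $a$, depending only on $m$, such that $aK_Y$ is very ample. The smooth linear curve sections form a connecting family, whose genus $g$ satisfies
\[
2g-2=(1+(m-1)a)\,a^{m-1}K_Y^m.
\]
Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Pure targets}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
We use a compactness argument, in the spirit of automatic uniformity \cite{Sca}. We may assume that $Y$ is normal. Suppose that for each $i\geq1$ there are non-empty closed sets $B_i$ and $A_i$, and distinct morphisms $f_{i,1},\dots,f_{i,i}$, with $\overline{f_{i,j}(B_i)}=A_i$.

Let $L$ be the ultrapower of $k$ along a non-principal ultrafilter. It is an algebraically closed field. Represent the $f_{i,j}$ by points of the variety $P$ in Lemma \ref{lem:param}. For each $j$, we obtain a point of $P(L)$, and hence a morphism $f_j\colon Y_L\to X_L$ sending the class of $(y_i)_i$ to the class of $(f_{i,j}(y_i))_i$. The $f_j$ are pairwise distinct.

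Let $B^*\subset Y(L)$ be the ultraproduct of the sets $B_i(k)$. A form $R$ over $L$ is the class of a sequence of forms $R_i$ of one fixed degree. It vanishes on $f_j(B^*)$ if and only if, for almost all $i$, the form $R_i$ vanishes on $f_{i,j}(B_i)$, that is, on $A_i$. This condition does not depend on $j$. So the Zariski closure $B$ of $B^*$ is non-empty, and the sets $\overline{f_j(B)}$ all coincide. This contradicts Proposition \ref{prop:purefinite}(3) over $L$.
\end{proof}

\section{Questions related to the number of maps}\label{sec:questions}

Our results stop short of two stronger statements. The first concerns irreducible sources, to which Proposition \ref{prop:sharp} does not apply.

\begin{question}
Let $X$ be an algebraically hyperbolic projective variety. For integral $Y$, can the bound in Theorem \ref{thm:main} be replaced by a polynomial in $\gamma(Y)$?
\end{question}

We cannot answer this even when $X$ is a curve of genus two. For integral $Y$, the only exponential loss in our proof occurs in Proposition \ref{prop:curves}; the later estimates are polynomial in $\Delta$ and $d$. It would therefore suffice to bound $\deg\Hom(C,X)$ by a polynomial in the genus of the smooth curve $C$.

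\begin{question}
Is the set in Theorem \ref{thm:groupless} finite without any restriction on the degrees?
\end{question}

The Green--Griffiths--Lang conjecture predicts that groupless projective varieties are algebraically hyperbolic \cite[Section~11]{JK}. Together with Theorem \ref{thm:main}, it would give a positive answer, with a bound exponential in $\gamma(Y)$ and independent of $A$ and $B$.

\end{document}
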